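\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{float,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact density of Yule's ``nonsense correlation''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the density of the empirical correlation of two independent Wiener processes, a problem which goes back to Yule's paper of 1926. The density is a single integral transform of an explicit series of Gamma functions. From this formula we prove that it has a strict local minimum at zero and exactly two modes, that it is asymptotic to $4\sqrt{\pi}\,(1-r^2)^{-2}\exp(-\pi/\sqrt{1-r^2})$ as $r\to\pm1$, and that it is analytic but satisfies no linear differential equation with polynomial coefficients. The method gives the exact density of the empirical correlation of any two independent, identically distributed centered Gaussian processes, including Gaussian random walks of any length. It also covers correlated pairs, and so extends Fisher's distribution of the correlation coefficient to serially dependent observations.
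\end{abstract}

\section{Introduction.}\label{sec:intro}

The aim of this paper is to determine the distribution of Yule's ``nonsense correlation'' exactly, for Gaussian random walks and in the Brownian limit, and to describe the shape of the limit. We first recall the problem and what is known about it. We then give our results and sketch how they are obtained.

Consider two independent random walks $(S_i)$ and $(T_i)$, each with i.i.d.\ steps of mean $0$ and variance $1$. Write $\bar S$ and $\bar T$ for the averages of their first $n$ positions. Their empirical correlation is
\begin{equation}\label{eq:thetan}
\theta_n=\frac{\sum_{i=1}^n(S_i-\bar S)(T_i-\bar T)}{\sqrt{\sum_{i=1}^n(S_i-\bar S)^2}\,\sqrt{\sum_{i=1}^n(T_i-\bar T)^2}},
\end{equation}
with $0/0=0$. Yule \cite{Yule} found by experiment that $\theta_n$ is widely dispersed, although the walks are independent. Phillips \cite{Phillips} proved that $\theta_n$ converges in law to
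\begin{equation}\label{eq:theta}
\theta=\frac{\int_0^1(W_1-\bar W_1)(W_2-\bar W_2)\,dt}{\sqrt{\int_0^1(W_1-\bar W_1)^2\,dt}\,\sqrt{\int_0^1(W_2-\bar W_2)^2\,dt}},
\end{equation}
where $W_1,W_2$ are independent Wiener processes and $\bar W_i=\int_0^1W_i\,dt$.

Exact results on these laws have so far concerned their moments. Ernst, Shepp and Wyner \cite{ESW} expressed $E\theta^2=0.24052\ldots$ as a double integral. Ernst, Rogers and Zhou \cite{ERZ} gave an integro-differential formula for every moment, evaluated it up to order $16$, and fitted polynomials to these moments to approximate the density $f$ of $\theta$. Ernst, Huang and Viens \cite{EHV}, whose paper is our starting point, asked for the exact distribution of $\theta_n$. For Gaussian steps they obtained the second moment explicitly, the higher moments implicitly, and a bound of order $1/n$ on the Wasserstein distance to $\theta$. The moment approach has since been carried over to AR(1) processes by Ernst and Huang \cite{EH}, and to rank correlations by Xie and Zhu \cite{XZ}.

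To our knowledge, no explicit formula for $f$ has been found, and its regularity, its tails and its shape have remained unknown. The shape is particularly hard to see. Simulations show that $f$ is nearly constant on $(-1/2,1/2)$, and the approximations of degrees $4$, $6$ and $8$ in \cite{ERZ} have quadratic coefficients $0.310$, $0.105$ and $-0.306$. They thus disagree on whether zero is a local maximum or a local minimum.

Our main result, Theorem \ref{thm:main}, states that for $v\ge0$,
\begin{equation}\label{eq:main}
f(\tanh v)=\cosh^3v\left[q(v)-\frac12\int_v^\infty q(w)\tanh w\;{}_2F_1\Big(\frac12,\frac32;2;1-\frac{\cosh^2v}{\cosh^2w}\Big)dw\right],
\end{equation}
where
\begin{equation}\label{eq:mainq}
q(w)=-\frac{1}{\pi^{3/2}}\,\frac{d}{dw}\sum_{j=0}^\infty\frac{1}{4^j}\binom{2j}{j}\exp\Big(\frac w2-\pi\big(j+\tfrac14\big)e^w\Big)\,\Big|\Gamma\Big(\tfrac14+i\big(j+\tfrac14\big)e^w\Big)\Big|^2 .
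\end{equation}
The series converges very fast: for $w\geq0$, its first term accounts for more than $99.9\%$ of the sum.

The formula settles the questions above. Theorem \ref{thm:bimodal} shows that \emph{$f$ has a strict local minimum at zero and exactly two modes}. In other words, zero is not the most likely value of the correlation of two independent Wiener processes. The effect is far too small to be seen in simulations: numerically, the modes are near $\pm0.045$, and $f$ is larger there than at zero by less than $10^{-6}$. Corollary \ref{cor:tail} gives the exact asymptotics of $f$ at $\pm1$, and with them the tail of the limiting $t$-statistic in a spurious regression. Theorem \ref{thm:boundary} shows that $f$ is analytic, with the half-lines $(-\infty,-1]$ and $[1,\infty)$ as natural boundaries. This rules out a finite hypergeometric expression like Fisher's \cite{Fisher} for independent observations.

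The method is not tied to the Wiener process. Theorem \ref{thm:general} shows that \eqref{eq:main} holds for two independent copies of any centered Gaussian process, with $q$ the density of half the logarithm of the ratio of the two empirical variances. Corollary \ref{cor:walk} then gives the density of $\theta_n$ for Gaussian steps and every $n\ge3$, which answers the question of \cite{EHV} in the setting of that paper. Theorem \ref{thm:correlated} treats correlated processes, and contains Fisher's distribution as a special case.

The idea is as follows. The law of the $2\times2$ empirical covariance matrix is invariant under rotations. Up to scale, the matrix is therefore described by a uniform angle and one further variable. The law of that variable is determined by the law of the ratio of the two diagonal entries, and \emph{those entries are independent}. Passing from the ratio to the correlation takes one Abel inversion and one Abel transform, and these combine into the kernel in \eqref{eq:main}. For the Wiener process, the diagonal entries have the Cram\'er--von Mises distribution. We apply Smirnov's formula \cite{Smirnov} to one of them and the binomial expansion used by Anderson and Darling \cite{AD} to the other, after which all the integrals can be evaluated.

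Rotation invariance itself is an old tool here. It is used in \cite{ERZ} to factor a moment generating function, and Pitman \cite{Pitman} and Morgan \cite{Morgan} used a rotation to turn a comparison of variances into a test of correlation. In finite dimensions the joint density of the covariance matrix has an expansion in zonal polynomials \cite{Khatri}. Its eigenvalues have also been studied in polymer physics, notably for planar rings \cite{SG}.

Section \ref{sec:notation} fixes notation. Section \ref{sec:general} treats a general covariance, and Section \ref{sec:wiener} the Wiener process. Bimodality is proved in Section \ref{sec:bimodal}. That proof uses two short tables of values of classical special functions, with all truncation and quadrature errors bounded analytically. Section \ref{sec:future} lists some open problems, and the Appendix contains three deferred proofs.

\section{Notation.}\label{sec:notation}

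Let $(\lambda_k)$ be a summable sequence of positive numbers, of length $\nu\in\{2,3,\dots,\infty\}$. Let $\xi_k,\eta_k$ be independent standard Gaussian variables, and put
\begin{equation}\label{eq:ABC}
A=\sum_k\lambda_k\xi_k\eta_k,\qquad B=\sum_k\lambda_k\xi_k^2,\qquad C=\sum_k\lambda_k\eta_k^2,\qquad \vartheta=\frac{A}{\sqrt{BC}} .
\end{equation}
By the Karhunen--Lo\`eve expansion, $\vartheta$ has the law of the empirical correlation of two independent copies of a centered Gaussian process with square-integrable paths, in discrete or continuous time. The $\lambda_k$ are the nonzero eigenvalues of the covariance of the process after its time average has been subtracted. (We exclude $\nu=1$, where $\vartheta=\pm1$.) Expanding $W_i-\bar W_i$ in the basis $\sqrt2\cos k\pi t$ shows that $\theta$ corresponds to $\lambda_k=(k\pi)^{-2}$.

The variables $B$ and $C$ are independent, with common characteristic function
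\[
\varphi(t)=\prod_k(1-2i\lambda_kt)^{-1/2}.
\]
We write
\[
L=\tfrac12\log(B/C),\qquad F(w)=P(L>w),\qquad q=-F',
\]
and we denote the density of $\vartheta$ by $f$. Both $L$ and $\vartheta$ are symmetric.

With $(x)_j$ the rising factorial, let
\[
\Psi(m)={}_2F_1\big(\tfrac12,\tfrac32;2;m\big)=\sum_{j\ge0}\frac{(1/2)_j(3/2)_j}{j!\,(j+1)!}\,m^j,\qquad 0\le m<1 .
\]
In terms of complete elliptic integrals with parameter $m$, $\Psi=4(K-E)/(\pi m)$. The series shows that $\Psi$ is increasing, that $\Psi(m)\le(1-m)^{-1/2}$, and that $\Psi(m)=O(\log\frac1{1-m})$ as $m\to1$. For a function $h$ on $[0,\infty)$, define
\[
(\cT h)(v)=\frac12\int_v^\infty h(w)\tanh w\;\Psi\Big(1-\frac{\cosh^2v}{\cosh^2w}\Big)dw,\qquad v\ge0 .
\]
It will be convenient to change variables by setting $\widetilde h(z)=h(w)\cosh^3w$, where $z=\cosh^{-2}w\in(0,1]$. The substitution $\tau=\cosh^2v/\cosh^2w$ gives
\begin{equation}\label{eq:mellin}
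\widetilde{\cT h}(z)=\int_0^1\widetilde h(z\tau)\,k(\tau)\,d\tau,\qquad k(\tau)=\tfrac14\sqrt\tau\,\Psi(1-\tau).
\end{equation}

\section{Calculating the density for a general covariance.}\label{sec:general}

\subsection{Independent processes.}

We need two lemmas. The first is Geary's formula \cite{Geary} for the density of a ratio, together with a decay estimate.

\begin{lemma}\label{lem:q}
The variable $L$ has the smooth even density
\begin{equation}\label{eq:geary}
q(w)=\frac2\pi\int_0^\infty\Im\big[\varphi(e^{-2w}t)\,\varphi'(-t)\big]\,dt .
\end{equation}
This density and each of its derivatives are $O(we^{-2w})$ as $w\to\infty$.
\end{lemma}

The proof is in the Appendix. The second lemma explains the kernel $\Psi$.

\begin{lemma}\label{lem:kernel}
For $0<\delta<1$,
\[
\frac14\int_0^\delta\frac{\Psi(m)}{\sqrt{\delta-m}}\,dm=\frac{1-\sqrt{1-\delta}}{\sqrt\delta}.
\]
\end{lemma}

\begin{proof}
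We have $\int_0^\delta m^j(\delta-m)^{-1/2}dm=2\,j!\,\delta^{j+1/2}/(3/2)_j$. The left-hand side therefore equals $\frac12\sum_{j\ge0}(1/2)_j\,\delta^{j+1/2}/(j+1)!$, which is the binomial expansion of the right-hand side.
\end{proof}

\begin{theorem}\label{thm:general}
For every sequence $(\lambda_k)$ as in Section \ref{sec:notation}, the variable $\vartheta$ has a continuous even density $f$ on $(-1,1)$, given by
\begin{equation}\label{eq:general}
f(\tanh v)=\cosh^3v\,\big[q(v)-(\cT q)(v)\big],\qquad v\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\zeta_k=\xi_k+i\eta_k$, and define $R\ge0$ and the angle $\phi$ by
\[
Re^{i\phi}=\frac{B-C+2iA}{B+C}=\frac{\sum_k\lambda_k\zeta_k^2}{\sum_k\lambda_k|\zeta_k|^2}.
\]
Since $\nu\ge2$, we have $0<R<1$ almost surely. Multiplying all the $\zeta_k$ by $e^{i\alpha}$ preserves their law and multiplies $Re^{i\phi}$ by $e^{2i\alpha}$. Hence $\phi$ is uniform and independent of $R$. Put $\varepsilon=1-R^2=4(BC-A^2)/(B+C)^2$. Then
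\begin{equation}\label{eq:polar}
\tanh L=R\cos\phi,\qquad \frac{\vartheta}{\sqrt{1-\vartheta^2}}=\frac{A}{\sqrt{BC-A^2}}=\frac{R\sin\phi}{\sqrt\varepsilon}.
\end{equation}
Given $R$, both variables in \eqref{eq:polar} have arcsine laws. Let $q_R$ and $f_R$ be the conditional densities of $L$ and $\vartheta$. A change of variables gives, with $z=1-r^2$,
\begin{equation}\label{eq:conditional}
\widetilde{q_R}(z)=\frac{\mathbf 1_{\{z>\varepsilon\}}}{\pi\sqrt{z(z-\varepsilon)}},\qquad f_R(r)=\frac{\sqrt\varepsilon\;\mathbf 1_{\{z>\varepsilon\}}}{\pi z\sqrt{z-\varepsilon}} .
\end{equation}
For $z>\varepsilon$, Lemma \ref{lem:kernel} with $\delta=1-\varepsilon/z$ yields
\[
\int_0^1\widetilde{q_R}(z\tau)k(\tau)\,d\tau=\frac1{4\pi z}\int_{\varepsilon/z}^1\frac{\Psi(1-\tau)}{\sqrt{\tau-\varepsilon/z}}\,d\tau=\frac{\sqrt z-\sqrt\varepsilon}{\pi z\sqrt{z-\varepsilon}} .
\]
Consequently
\[
f_R(r)+\int_0^1\widetilde{q_R}(z\tau)k(\tau)\,d\tau=\widetilde{q_R}(z),
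\]
and this also holds for $z\le\varepsilon$, where every term vanishes. All the terms are nonnegative, so we may take expectations by Tonelli's theorem. For almost every $r$ we obtain
\begin{equation}\label{eq:fz}
f(r)=\widetilde q(z)-\int_0^1\widetilde q(z\tau)k(\tau)\,d\tau,\qquad z=1-r^2 .
\end{equation}
By \eqref{eq:mellin}, this is \eqref{eq:general}. The right-hand side of \eqref{eq:general} is continuous by Lemma \ref{lem:q} and dominated convergence.
\end{proof}

\begin{corollary}\label{cor:walk}
Suppose that the steps of the walks are Gaussian and that $n\ge3$. Then the density of $\theta_n$ is given by \eqref{eq:general} and \eqref{eq:geary} with
\[
\varphi(t)=\prod_{k=1}^{n-1}\Big(1-\frac{it}{1-\cos(k\pi/n)}\Big)^{-1/2}=\Big(\frac{U_{n-1}(1-it)}{n}\Big)^{-1/2}.
\]
Here $U_{n-1}$ is the Chebyshev polynomial of the second kind, and the root is the continuous one with $\varphi(0)=1$.
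\end{corollary}

\begin{proof}
By \cite[Section 3]{EHV}, $\theta_n$ has the form \eqref{eq:ABC}, where the $\lambda_k$ are the eigenvalues of $K_n=\{\min(j,k)/n-jk/n^2\}_{j,k=1}^{n-1}$. Lemma 1 of that paper can be written as $\det(I_{n-1}-\lambda K_n)=U_{n-1}(1-\lambda/(2n))/n$. So the eigenvalues are $1/(2n(1-\cos(k\pi/n)))$. Multiplying them all by $n$ does not change $\vartheta$.
\end{proof}

In the same way, the determinants computed in \cite{EH} and \cite{ERZ} give the exact densities for AR(1) processes, Ornstein--Uhlenbeck processes and Brownian bridges.

\subsection{Correlated processes.}

For $|\rho|<1$, define $\vartheta_\rho$ by replacing $\eta_k$ with $\rho\xi_k+\sqrt{1-\rho^2}\,\eta_k$ in \eqref{eq:ABC}. This covers Gaussian random walks, Wiener processes and AR(1) processes whose driving noises have correlation $\rho$. Let $q$ still be given by \eqref{eq:geary}, and define $\Theta$ on $[1,\infty)$ by $\Theta(\cosh w)=q(w)\cosh w$. Then $\Theta'(\cosh w)=q(w)+q'(w)\coth w$. By Lemma \ref{lem:q}, $\Theta'(x)$ is continuous and is $O(x^{-2}\log x)$ at infinity. Put
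\[
p(x)=-\frac1\pi\int_0^\infty\Theta'(x\cosh s)\,ds,\qquad x\ge1 .
\]

\begin{theorem}\label{thm:correlated}
The variable $\vartheta_\rho$ has the density
\[
f_\rho(r)=\frac{2}{(1-r^2)^{3/2}}\int_0^\infty p\bigg(\frac{\cosh w-\rho r}{\sqrt{(1-\rho^2)(1-r^2)}}\bigg)dw,\qquad -1<r<1 .
\]
\end{theorem}

\begin{proof}
Let $X=(1-R^2)^{-1/2}$, with $R$ as in the proof of Theorem \ref{thm:general}. By \eqref{eq:conditional},
\[
\Theta(x)=E\Big[\frac{X\,\mathbf 1_{\{X>x\}}}{\pi\sqrt{X^2-x^2}}\Big]\quad\text{for almost every }x>1 .
\]
Since $\int_b^Xx^{-1}[(x^2-b^2)(X^2-x^2)]^{-1/2}dx=\pi/(2bX)$ for $1\le b<X$, it follows that
\[
P(X>b)=2b\int_b^\infty\frac{\Theta(x)\,dx}{x\sqrt{x^2-b^2}}=2\int_0^\infty\frac{\Theta(b\cosh s)}{\cosh s}\,ds .
\]
Differentiating in $b$ shows that $X$ has density $2\pi p$.

Write a positive definite matrix of determinant one as
\[
Y=\begin{pmatrix}x_0+x_1&x_2\\x_2&x_0-x_1\end{pmatrix}=\begin{pmatrix}e^w\cosh v&\sinh v\\ \sinh v&e^{-w}\cosh v\end{pmatrix}.
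\]
Its correlation coefficient is $r=\tanh v$. With $\phi=\arg(x_1+ix_2)$, the hyperbolic area on this set of matrices is
\[
dx_1\,dx_2/x_0=dx_0\,d\phi=\cosh v\,dv\,dw .
\]
It is invariant under $Y\mapsto gYg^{\intercal}$ whenever $\det g=1$.

For $\rho=0$, the matrix $\big(\begin{smallmatrix}B&A\\A&C\end{smallmatrix}\big)/\sqrt{BC-A^2}$ has $x_0=X$ and an independent uniform angle. Its density with respect to hyperbolic area is thus $p(\frac12\operatorname{tr}Y)$. For general $\rho$, this matrix is transformed by a $g$ with $\det g=1$ and $gg^{\intercal}=(1-\rho^2)^{-1/2}\big(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\big)$. The density becomes
\[
p\Big(\tfrac12\operatorname{tr}\big((gg^{\intercal})^{-1}Y\big)\Big)=p\bigg(\frac{\cosh v\cosh w-\rho\sinh v}{\sqrt{1-\rho^2}}\bigg).
\]
It remains to integrate over $w\in\mathbb R$ and to use $\cosh v\,dv=(1-r^2)^{-3/2}dr$.
\end{proof}

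For $n$ independent observations there are $\nu=n-1$ equal eigenvalues. Then $q$ is proportional to $\cosh^{-\nu}w$, and $p(x)=(\nu-1)x^{-\nu}/(2\pi)$. Theorem \ref{thm:correlated} reduces to Fisher's formula \cite{Fisher},
\[
f_\rho(r)=\frac{n-2}{\pi}(1-\rho^2)^{(n-1)/2}(1-r^2)^{(n-4)/2}\int_0^\infty\frac{dw}{(\cosh w-\rho r)^{n-1}} .
\]

\section{The density of \texorpdfstring{$\theta$}{theta}.}\label{sec:wiener}

From now on $\lambda_k=(k\pi)^{-2}$, so that $f$ is the density of $\theta$.

\subsection{Explicit formula.}

With $y=e^w$, define
\begin{equation}\label{eq:G}
G(w)=\frac{\sqrt y\,e^{-\pi y/4}}{\pi^{3/2}}\,\Big|\Gamma\Big(\frac{1+iy}4\Big)\Big|^2=\frac{\Gamma(1/4)^2}{\pi^{3/2}}\sqrt y\,e^{-\pi y/4}\prod_{k\ge0}\Big(1+\frac{y^2}{(4k+1)^2}\Big)^{-1}
\end{equation}
and
\begin{equation}\label{eq:a}
a(w)=-\frac{G'(w)}{G(w)}=\frac{\pi y}4-\frac12+2\sum_{k\ge0}\frac{y^2}{(4k+1)^2+y^2}.
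\end{equation}
The next lemma collects elementary bounds, and is proved in the Appendix.

\begin{lemma}\label{lem:a}
For $w\ge0$ and $y=e^w$:
\begin{enumerate}[(a)]
\item $\frac\pi2y-1\le a\le\frac\pi2y+\frac32$;
\item $a'\ge\pi/4$ and $0\le a''\le2a'$;
\item $|G^{(l)}|\le(a+l-1)^l\,G$ for $1\le l\le5$.
\end{enumerate}
\end{lemma}

Integrating the lower bound in (a) gives
\begin{equation}\label{eq:Gdecay}
G(w)\le G(w_0)\,e^{w-w_0}\exp\big(-\tfrac\pi2(e^w-e^{w_0})\big),\qquad w\ge w_0\ge0 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\gamma_j=4^{-j}\binom{2j}{j}(4j+1)^{-1/2}$. For all real $w$,
\begin{equation}\label{eq:series}
F(w)=\sum_{j\ge0}F_j(w),\qquad F_j(w)=\gamma_j\,G\big(w+\log(4j+1)\big).
\end{equation}
The density of Yule's nonsense correlation $\theta$ is given by \eqref{eq:main} and \eqref{eq:mainq}.
\end{theorem}

\begin{proof}
Smirnov's formula for the law of $B=\sum_k\xi_k^2/(k\pi)^2$ (\cite{Smirnov}; see also \cite{Tolmatz}) states that
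\[
P(B>x)=\frac2\pi\sum_{k\ge1}(-1)^{k+1}\int_{(2k-1)\pi}^{2k\pi}\frac{e^{-xu^2/2}}{\sqrt{u\,|\sin u|}}\,du,\qquad x>0 .
\]
We put $x=y^2C$ and take expectations, using the independence of $B$ and $C$ and the identity $Ee^{-s^2C/2}=(s/\sinh s)^{1/2}$. The powers of $u$ cancel, and
\begin{equation}\label{eq:sinsinh}
F(w)=\frac{2\sqrt y}\pi\sum_{k\ge1}(-1)^{k+1}\int_{(2k-1)\pi}^{2k\pi}\frac{du}{\sqrt{|\sin u|\,\sinh(uy)}} .
\end{equation}
The series converges absolutely. This justifies the use of Fubini's theorem, and it allows us to insert the expansion
\[
(\sinh uy)^{-1/2}=\sqrt2\sum_{j\ge0}4^{-j}\binom{2j}{j}e^{-\beta_ju},\qquad\beta_j=\frac{(4j+1)y}2,
\]
whose terms are positive. For $\beta>0$, a classical beta integral \cite[5.12.6]{NIST} and the reflection formula give
\[
\int_0^\pi\frac{e^{-\beta u}}{\sqrt{\sin u}}\,du=\frac{\sqrt2\,\pi^{3/2}e^{-\pi\beta/2}}{|\Gamma(\frac34+\frac{i\beta}2)|^2},\qquad
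\Big|\Gamma\Big(\frac14+\frac{i\beta}2\Big)\Gamma\Big(\frac34+\frac{i\beta}2\Big)\Big|^2=\frac{2\pi^2}{\cosh\pi\beta}.
\]
Since $\sum_{k\ge1}(-1)^{k+1}e^{-(2k-1)\pi\beta}=1/(2\cosh\pi\beta)$, we obtain
\[
\sum_{k\ge1}(-1)^{k+1}\int_{(2k-1)\pi}^{2k\pi}\frac{e^{-\beta u}}{\sqrt{|\sin u|}}\,du=\frac{e^{-\pi\beta/2}}{\sqrt{8\pi}}\,\Big|\Gamma\Big(\frac14+\frac{i\beta}2\Big)\Big|^2 .
\]
Substituting this into \eqref{eq:sinsinh} proves \eqref{eq:series}. Thus $q=-F'$ is the function \eqref{eq:mainq}, and \eqref{eq:main} is Theorem \ref{thm:general}.
\end{proof}

By Lemma \ref{lem:a} and \eqref{eq:Gdecay}, the series \eqref{eq:series} may be differentiated term by term up to five times, and these derivatives decay faster than any exponential as $w\to\infty$.

\subsection{Tails and analyticity.}

\begin{corollary}\label{cor:tail}
As $|r|\to1$ and $t\to\infty$ respectively,
\[
f(r)\sim\frac{4\sqrt\pi}{(1-r^2)^2}\exp\Big(-\frac{\pi}{\sqrt{1-r^2}}\Big),\qquad P\Big(\frac{\theta}{\sqrt{1-\theta^2}}>t\Big)\sim\frac{4}{\sqrt\pi}\,t\,e^{-\pi t}.
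\]
\end{corollary}

\begin{proof}
Let $y=e^v$ and $x=\cosh v$, so that $y=2x+o(1)$ as $v\to\infty$. Stirling's formula gives $G(v)\sim4\pi^{-1/2}e^{-\pi y/2}$, and Lemma \ref{lem:a} gives $a(v)\sim\pi y/2$. The terms with $j\ge1$ in \eqref{eq:series} are negligible by \eqref{eq:Gdecay}. Hence $q(v)\sim4\sqrt\pi\,xe^{-\pi x}$. Since $\Psi(m)\le(1-m)^{-1/2}$,
\[
0\le(\cT q)(v)\le\frac1{2x}\int_v^\infty q(w)\sinh w\,dw=O(e^{-\pi x}).
\]
The first claim now follows from \eqref{eq:general}. The density of $\theta/\sqrt{1-\theta^2}$ at $t=\sinh v$ is $q(v)-(\cT q)(v)\sim4\sqrt\pi\,te^{-\pi t}$, and integrating gives the second.
\end{proof}

The variable $\theta/\sqrt{1-\theta^2}$ is the limit in law of $n^{-1/2}$ times the $t$-statistic for the slope in the regression of one walk on the other.

The poles of the Gamma functions in \eqref{eq:mainq} are dense on the lines $\Im w=\pm\pi/2$. In the Appendix we show that they do not cancel, which leads to the following result.

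\begin{theorem}\label{thm:boundary}
The density $f$ extends holomorphically to $\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$. The extension is unbounded near every point of the two half-lines, from either side. In particular, $f$ satisfies no nontrivial linear differential equation with polynomial coefficients.
\end{theorem}

\section{Bimodality.}\label{sec:bimodal}

We shall write $f'$ as a positive multiple of a difference $I-H$, and show that this difference changes sign exactly once. Define
\[
H(w)=-q'(w)\coth w-3q(w),\qquad I=\cT H,
\]
\[
\mu_0=q(0),\qquad\mu_2=-q''(0),\qquad\mu_4=q^{(4)}(0).
\]
The function $H$ is smooth and even, with $H(0)=\mu_2-3\mu_0$. Define also
\[
\Phi(w)={}_2F_1\big(\tfrac12,\tfrac32;3;\tanh^2w\big),\qquad J=\int_0^\infty F(w)\Phi(w)\,dw .
\]
The function $\Phi$ increases on $[0,\infty)$ from $1$ to $16/(3\pi)<1.7$.

\subsection{The derivative of the density.}

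\begin{proposition}\label{prop:derivative}
For $v\ge0$ and $r=\tanh v$:
\begin{enumerate}[(a)]
\item $f'(r)=r\cosh^5v\,\big(I(v)-H(v)\big)$;
\item $I(v)\le q(v)/2$;
\item $I(0)=\frac12\mu_0-\frac98J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=\widetilde q$. The chain rule gives $2zM'(z)=\widetilde H(z)$. Both $M$ and $M'$ are continuous on $(0,1]$ and tend to zero at the origin, so we may differentiate \eqref{eq:fz} under the integral sign. By \eqref{eq:mellin}, the result is $2z\,df/dz=\widetilde H-\widetilde I$. Since $z=1-r^2$, this proves (a).

Let $\kappa(\tau)=\tau k(\tau)$, so that $\kappa(1)=1/4$. Integration by parts gives
\begin{equation}\label{eq:parts}
\widetilde I(z)=2\int_0^1\kappa(\tau)\,\frac{d}{d\tau}M(z\tau)\,d\tau=\frac12M(z)-2\int_0^1M(z\tau)\,\kappa'(\tau)\,d\tau .
\end{equation}
With $m=1-\tau$, the series for $\Psi$ yields
\[
\frac{4\kappa'(\tau)}{\sqrt\tau}=\frac32\Psi(m)-(1-m)\Psi'(m)=\sum_{j\ge0}\frac{e_j\,m^j}{2j+1},\qquad e_j=\frac32\,\frac{(3/2)_j\,(3/2)_{j+1}}{j!\,(j+2)!}.
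\]
Hence $\kappa'>0$, which proves (b). Taking $z=1$ and $\tau=\cosh^{-2}w$ in \eqref{eq:parts}, we find
\[
I(0)=\frac{\mu_0}2-\int_0^\infty q\Lambda\,dw=\frac{\mu_0}2-\int_0^\infty F\Lambda'\,dw,\qquad\Lambda(w)=\sum_{j\ge0}\frac{e_j\tanh^{2j+1}w}{2j+1}.
\]
Now $\Lambda'(w)=\sum_j(e_j-e_{j-1})\tanh^{2j}w$, where $e_{-1}=0$, and
\[
e_j-e_{j-1}=\frac98\,\frac{(1/2)_j(3/2)_j}{(3)_j\,j!}.
\]
Thus $\Lambda'=\frac98\Phi$, which proves (c).
\end{proof}

\subsection{Numerics.}

Tables \ref{tab:values} and \ref{tab:derivatives} contain all the numerical input to the proof. Each entry is the value of an explicit function at a single point, and we use it only to within one unit in its last place. The values of $G$, $a$ and their derivatives come from \eqref{eq:G} and \eqref{eq:a}. Those of $\Phi$ are most quickly checked with the quadratic transformation $\Phi(w)=(1+t)\,{}_2F_1(\frac12,-\frac12;2;t^2)$, where $t=\tanh^2(w/2)$.

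The points $c_i$ in Table \ref{tab:values} are the midpoints of twelve consecutive intervals, of lengths $h_i$, which partition $[0,1.6]$. The last column is
\[
u_i=2\,G(c_i)\,\Phi(c_i)\,\frac{\sinh(a(c_i)h_i/2)}{a(c_i)} .
\]

\begin{table}[H]
\centering
\begin{tabular}{ccccccc}
\toprule
$c_i$&$h_i$&$G(c_i)$&$a(c_i)$&$a'(c_i)$&$\Phi(c_i)$&$u_i$\\
\midrule
0.05&0.1&0.464061&1.5368& &1.00062&0.046481\\
0.15&0.1&0.393638&1.7571& &1.00560&0.039635\\
0.25&0.1&0.326407&1.9909& &1.01543&0.033199\\
0.35&0.1&0.264223&2.2386&2.5513&1.02989&0.027269\\
0.45&0.1&0.208495&2.5016&2.7128&1.04865&0.021921\\
0.55&0.1&0.160115&2.7820&2.8978&1.07127&0.017208\\
0.65&0.1&0.119445&3.0822&3.1138&1.09727&0.013158\\
0.75&0.1&0.086372&3.4060&3.3676&1.12609&0.009773\\
0.90&0.2&0.049811&3.9446& &1.17331&0.011994\\
1.10&0.2&0.020857&4.7876& &1.24063&0.005375\\
1.30&0.2&0.007250&5.8141& &1.30885&0.002006\\
1.50&0.2&0.002007&7.0732& &1.37425&0.000599\\
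\bottomrule
\end{tabular}
\caption{Values of $G$, $a$ and $\Phi$. The derivative $a'$ is listed where it is needed.}
\label{tab:values}
\end{table}

\begin{table}[H]
\centering
\begin{tabular}{crrrrrr}
\toprule
$j$&$F_j(0)$&$F_j'(0)$&$F_j''(0)$&$F_j'''(0)$&$F_j^{(4)}(0)$&$F_j^{(5)}(0)$\\
\midrule
0&$0.499802$&$-0.715501$&$-0.010798$&$2.31404$&$-0.2781$&$-20.525$\\
1&$0.000198$&$-0.001561$&$0.010760$&$-0.06203$&$0.2731$&$-0.686$\\
2&$0.000000$&$-0.000003$&$0.000038$&$-0.00046$&$0.0050$&$-0.048$\\
\midrule
sum&$0.500000$&$-0.717065$&$0.000000$&$2.25155$&$0.0000$&$-21.259$\\
\bottomrule
\end{tabular}
\caption{Derivatives at zero of the first three terms of \eqref{eq:series}.}
\label{tab:derivatives}
\end{table}

Two independent checks are available. First, $F-\frac12$ is odd, although this is not visible in \eqref{eq:series}. The columns of even order in Table \ref{tab:derivatives} should therefore sum to $\frac12$, $0$ and $0$ up to rounding, and they do. Second, \eqref{eq:polar} shows that $\theta^2$ and $L\tanh L$ have the same conditional mean $1-\sqrt{1-R^2}$ given $R$. Hence $E\theta^2=2\int_0^\infty q(w)\,w\tanh w\,dw$. Numerical integration gives $0.24052$, in agreement with \cite{ESW}.

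\subsection{Counting the modes.}

Three lemmas turn the tables into bounds on $H$ and $I$.

\begin{lemma}\label{lem:mu}
We have
\[
0.71706<\mu_0<0.71707,\qquad2.2515<\mu_2<2.2516,\qquad\mu_4<21.3 .
\]
In particular, $0.1002<H(0)<0.1005$. Moreover, $|q''|\le\mu_2$ and $|q^{(4)}|\le\mu_4$ on $\mathbb R$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gdecay} with $w_0=1.5$, we have $G(\log y)\le0.52\,ye^{-\pi y/2}$ for $y\ge13$. In the same range, Lemma \ref{lem:a} gives $|G^{(l)}|\le(2y)^lG$ for $l\le5$. Since $\gamma_j<0.087$ for $j\ge3$,
\[
\sum_{j\ge3}|F_j^{(l)}(0)|\le0.046\sum_{y=13,17,21,\dots}(2y)^l\,y\,e^{-\pi y/2}.
\]
For $l=1,3,5$ this is less than $10^{-7}$, $2\cdot10^{-5}$ and $0.01$ respectively. The numerical bounds now follow from Table \ref{tab:derivatives}, because $\mu_0=-F'(0)$, $\mu_2=F'''(0)$ and $\mu_4=-F^{(5)}(0)$.

The variable $L$ is the difference of two i.i.d.\ variables, so the Fourier transform of $q$ is nonnegative. By Lemma \ref{lem:q} it is also rapidly decreasing. Fourier inversion then shows that $|q''|$ and $|q^{(4)}|$ are largest at zero, where they equal $\mu_2$ and $\mu_4$.
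\end{proof}

\begin{lemma}\label{lem:H}
The function $H$ is strictly increasing on $[0,0.11]$. It satisfies $H>0.1065$ on $[0.11,0.75]$ and $H>q/2$ on $[0.75,\infty)$. In particular, $H>0$ everywhere.
\end{lemma}

\begin{proof}
Write $H=\omega s-3q$, where
\[
\omega(w)=w\coth w=1+\sum_{k\ge1}\frac{2w^2}{w^2+k^2\pi^2},\qquad s(w)=-\frac{q'(w)}w=-\int_0^1q''(tw)\,dt .
\]
For $w\geq 0$, the partial fraction expansion gives
\[
1\le\omega\le1+\tfrac13w^2,\qquad\tfrac23w-\tfrac4{45}w^3\le\omega'\le\tfrac23w,\qquad|\omega''|\le\tfrac23 .
\]
Lemma \ref{lem:mu} gives $|s|\le\mu_2$ and $|s''|\le\mu_4/3<7.1$. Since $s(0)=\mu_2$ and $s'(0)=0$, it follows that $|s'|\le7.1w$ and $s\ge2.25-3.55w^2$. We treat three ranges in turn.

\emph{The range $0\le w\le0.35$.} Here
\begin{align*}
H'=(\omega'+3w)s+\omega s'&\ge w\big(\tfrac{11}3-\tfrac4{45}w^2\big)(2.25-3.55w^2)-7.1w\big(1+\tfrac13w^2\big)\\
&\ge1.15w-15.6w^3 .
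\end{align*}
So $H$ is strictly increasing on $[0,0.11]$, and $H>0.1002+0.575w^2-3.9w^4$. This lower bound is concave in $w^2$, and it exceeds $0.1065$ at $w=0.11$ and at $w=0.35$. Hence $H>0.1065$ between these points.

\emph{The range $w\ge0.75$.} Let $b=-G''/G'=a-a'/a$. By Lemma \ref{lem:a}(b),
\[
b'=a'-\frac{a''}a+\Big(\frac{a'}a\Big)^2\ge a'-2\,\frac{a'}a+\Big(\frac{a'}a\Big)^2\ge a'-1,
\]
and $a'$ is nondecreasing. Table \ref{tab:values} gives $b(0.75)>2.41>\frac72\tanh0.75$, and $b'(w)>2.36>\frac72\cosh^{-2}w$ for $w\ge0.75$. Therefore $b(w)>\frac72\tanh w$ for $w\ge0.75$.

Put $q_j=-F_j'>0$. The contribution of $F_j$ to $H(w)$ is
\[
H_j(w)=q_j(w)\big[b\big(w+\log(4j+1)\big)\coth w-3\big].
\]
It follows that $H_j(w)>q_j(w)/2$ whenever $w>0$ and $w+\log(4j+1)\ge0.75$. Summing over $j$ gives $H>q/2$ on $[0.75,\infty)$. We also see that $H\ge H_0$ on $(0,\infty)$.

\emph{The range $0.35\le w\le0.75$.} We have $H_0=G\cdot[(a^2-a')\coth w-3a]$. By Table \ref{tab:values}, its values at $0.35$, $0.45$, $0.55$, $0.65$ and $0.75$ exceed $0.15$, $0.18$, $0.21$, $0.22$ and $0.23$ respectively. Throughout this range,
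\[
|H''|=|\omega''s+2\omega's'+\omega s''-3q''|\le\tfrac{11}3\mu_2+7.1\big(1+\tfrac53w^2\big)<24 .
\]
Thus $H$ differs from its piecewise linear interpolant at these five points by at most $24\cdot(0.1)^2/8=0.03$. Hence $H>0.12$ on $[0.35,0.75]$.
\end{proof}

\begin{lemma}\label{lem:J}
We have $0.2244<J<0.2290$. Consequently, $0.1009<I(0)<0.1061$.
\end{lemma}

\begin{proof}
With $m=\tanh^2w$,
\[
\Phi'(w)=\tfrac12\tanh w\cdot(1-m)\,{}_2F_1\big(\tfrac32,\tfrac52;4;m\big).
\]
The coefficients of this hypergeometric series are decreasing. So $(1-m)\,{}_2F_1(\frac32,\frac52;4;m)$ is positive and decreases from $1$. It follows that $0\le\Phi'\le\frac12$ and $\Phi''\le\frac12$ on $[0,\infty)$. As $\Phi\ge1$, the same bounds hold for the derivatives of $\log\Phi$. By Lemma \ref{lem:a}, the function $\log(G\Phi)$ is therefore concave, and its slope at $c_i$ lies in $[-a(c_i),0]$.

Bounding $\log(G\Phi)$ by its tangent at $c_i$, we see that the integral of $G\Phi$ over the $i$th interval is at most $u_i$. Table \ref{tab:values} gives $\sum_iu_i<0.22864$. The concavity of $\log G$ also gives
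\[
\int_{1.6}^\infty G\Phi\,dw\le1.7\,G(1.5)\,\frac{e^{-0.1\,a(1.5)}}{a(1.5)}<0.00024 .
\]
Since $a$ is increasing, each ratio $F_j/G$ is nonincreasing on $[0,\infty)$. Hence $F/G\le1/(2G(0))<1.0004$ there, and $J<1.0004\cdot0.22888<0.2290$.

For the lower bound, note that $H>0$ implies $q'<0$ on $(0,\infty)$, so $F$ is convex there. Its integral over the $i$th interval is thus at least $h_iF(c_i)\ge h_iG(c_i)$. Since $\Phi$ is increasing, we obtain, with $c_0=0$,
\[
J\ge\sum_{i=1}^{12}h_i\,G(c_i)\,\Phi(c_{i-1})>0.2244 .
\]
The bounds on $I(0)$ follow from Proposition \ref{prop:derivative}(c) and Lemma \ref{lem:mu}.
\end{proof}

We can now determine the shape of the density.

\begin{theorem}\label{thm:bimodal}
The density of Yule's nonsense correlation has exactly two modes. More precisely, $f''(0)>0.0004$, and there is an $r_*\in(0,0.11)$ such that $f'>0$ on $(0,r_*)$ and $f'<0$ on $(r_*,1)$.
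\end{theorem}

\begin{proof}
By Proposition \ref{prop:derivative}(a) and Lemmas \ref{lem:mu} and \ref{lem:J},
\[
f''(0)=I(0)-H(0)>0.1009-0.1005=0.0004 .
\]
Since $H>0$ and $\Psi$ is increasing, the function $I=\cT H$ is decreasing. By Lemma \ref{lem:H}, the difference $I-H$ is then strictly decreasing on $[0,0.11]$. On $[0.11,0.75]$ we have $I\le I(0)<0.1061<H$. On $[0.75,\infty)$ we have $I\le q/2<H$, by Proposition \ref{prop:derivative}(b). So $I-H$ has exactly one zero $v_*$ in $[0,\infty)$. This zero lies in $(0,0.11)$, and $I-H$ is positive before it and negative after it. Proposition \ref{prop:derivative}(a) completes the proof, with $r_*=\tanh v_*$.
\end{proof}

A finer numerical evaluation, for which we do not claim error bounds, gives $f(0)\approx0.6053$, $f''(0)\approx0.0013$ and $r_*\approx0.045$.

\begin{corollary}
For any step distributions with mean $0$ and variance $1$, the law of $\theta_n$ is unimodal for at most finitely many $n$.
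\end{corollary}

\begin{proof}
A weak limit of unimodal laws is unimodal \cite[Chapter 1]{DJ}. But $\theta_n$ converges in law to $\theta$, which is not unimodal by Theorem \ref{thm:bimodal}.
\end{proof}

\section{Future work.}\label{sec:future}

Our argument needs the two processes to have proportional covariances. It does not apply, for example, to two AR(1) processes with different coefficients, because rotation invariance then fails.

For $d\ge3$ independent copies of one process, the empirical covariance matrix is still rotation invariant and still has independent diagonal entries. A suitable replacement for the Abel inversion could give the exact law of the coefficient of determination in a spurious regression with several regressors.

Finally, we do not know whether zero is a local minimum of the density of $\theta_n$ for Gaussian steps and \emph{every} $n\ge3$. Corollary \ref{cor:walk} makes this a question about explicit integrals, but the small value of $f''(0)$ leaves little room for estimates.

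\section{Appendix}

Here we prove Lemma \ref{lem:q}, Lemma \ref{lem:a} and Theorem \ref{thm:boundary}.

\subsection{Proof of Lemma \ref{lem:q}}

Let $D=t\,d/dt$. For $l\ge1$ and $t>0$, termwise differentiation gives $D^l\log\varphi(t)=O\big(\sum_k\min(\lambda_kt,1)\big)$. If $\nu<\infty$, this is $O(\min(t,1))$, and $|\varphi(t)|=O(1/t)$ because $\nu\ge2$. If $\nu=\infty$, it is $O(t)$, and $\varphi$ decays faster than every power. In both cases,
\begin{equation}\label{eq:phibounds}
\varphi'(t)=O\big((1+t^2)^{-1}\big),\qquad D^l(\varphi-1)(t)=O(\min(t,1))\quad\text{for }l\ge0 .
\end{equation}
The inversion formula \cite{GP}, applied to $B-e^{2w}C$, gives
\[
F(w)=\frac12+\frac1\pi\int_0^\infty\Im\big[\varphi(t)\varphi(-e^{2w}t)\big]\frac{dt}t .
\]
By \eqref{eq:phibounds} we may differentiate under the integral sign, and rescaling $t$ yields \eqref{eq:geary}. Since $\int_0^\infty\varphi'(-t)\,dt=1$ is real, we may replace $\varphi(e^{-2w}t)$ in \eqref{eq:geary} by $\varphi(e^{-2w}t)-1$. Then \eqref{eq:phibounds} shows that $q$ is smooth and that, as $w\to\infty$,
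\[
q^{(l)}(w)=O\Big(\int_0^\infty\frac{\min(e^{-2w}t,1)}{1+t^2}\,dt\Big)=O(we^{-2w}).
\]
Finally, $q$ is even because $B$ and $C$ are exchangeable.\qed

\subsection{Proof of Lemma \ref{lem:a}}

Put $z_k=y^2/((4k+1)^2+y^2)$, so that $a=\frac\pi4y-\frac12+2\sum_kz_k$. The sum $\sum_kz_k$ exceeds
\[
\int_0^\infty\frac{y^2\,dx}{(4x+1)^2+y^2}=\frac{\pi y}8-\frac y4\arctan\frac1y
\]
by an amount between $0$ and $1$. This proves (a).

With $t_k=1-2z_k\in(-1,1)$, the derivatives with respect to $w$ are
\[
z_k'=2z_k(1-z_k),\quad z_k''=2t_kz_k',\quad z_k'''=2(3t_k^2-1)z_k',\quad z_k^{(4)}=8t_k(3t_k^2-2)z_k' .
\]
Hence $a'\ge\pi y/4$, and $|a^{(i)}|\le2^{i-1}a'$ for $1\le i\le4$. Moreover, $2z_k''=2t_k(1-t_k^2)\ge-4/(3\sqrt3)>-\pi/4$. This term is negative only if $4k+1<y$, which holds for at most $y$ indices $k$. So $a''\ge0$, and (b) is proved.

Since $z_0\ge\frac12$, we have $2a-a'=\frac\pi4y-1+4\sum_kz_k^2>0$. Thus $|a^{(i)}|\le2^i\,i!\,a$ for $0\le i\le4$. Up to order five, the Taylor series in $t$ of $\log(G(w+t)/G(w))$ is therefore majorized by that of $-\frac a2\log(1-2t)$, where $a=a(w)$. Exponentiating gives
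\[
|G^{(l)}|\le a(a+2)\cdots(a+2l-2)\,G,\qquad1\le l\le5 .
\]
The inequality of arithmetic and geometric means now yields (c).\qed

\subsection{Proof of Theorem \ref{thm:boundary}}

For $\Re y>0$, let
\[
\cG(y)=\pi^{-3/2}\sqrt y\,e^{-\pi y/4}\,\Gamma\Big(\frac{1+iy}4\Big)\Gamma\Big(\frac{1-iy}4\Big).
\]
This function is holomorphic, commutes with complex conjugation, and satisfies $G(w)=\cG(e^w)$. By the reflection formula,
\begin{equation}\label{eq:lambert}
\cG(y)=\frac{N(y)}{e^{\pi y/2}-i},\qquad N(y)=\frac{2\sqrt{-iy}}{\sqrt\pi}\;\frac{\Gamma((1-iy)/4)}{\Gamma((3-iy)/4)} .
\end{equation}
The function $N$ is holomorphic near $\Omega=\{\Re y\ge0,\ \Im y\ge0,\ |y|\ge1\}$, and it is positive on the positive imaginary axis. By Stirling's formula and Cauchy's estimate, $N(y)$ and $yN'(y)$ are bounded on $\Omega$. It follows that
\begin{equation}\label{eq:qcomplex}
q(w)=-\sum_{j\ge0}\gamma_j\,n_jy\,\cG'(n_jy),\qquad n_j=4j+1,\quad y=e^w,
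\end{equation}
converges locally uniformly in the strip $|\Im w|<\pi/2$. The function $\cosh$ maps this strip onto the right half-plane and identifies only $w$ with $-w$. As $q$ is even, we can write $q(w)=Q(\cosh w)$ with $Q$ holomorphic on $\{\Re x>0\}$.

Let $\sigma=\Re y>0$. Since $|e^{\pi y/2}-i|\ge e^{\pi\sigma/2}-1$, differentiating \eqref{eq:lambert} gives $\cG'(y)=O(\sigma^{-2})$ uniformly on $\Omega$. For $x$ in the open first quadrant, the root $y$ of $y+1/y=2x$ with $|y|>1$ lies in $\Omega$, and it satisfies $\sigma\ge\Re x$ and $|y|\le2|x|+1$. So the $j$th term of \eqref{eq:qcomplex} is bounded by a constant times
\begin{equation}\label{eq:dominate}
\frac{\gamma_j}{n_j}\cdot\frac{1+|x|}{(\Re x)^2}.
\end{equation}
Since $\sum_j\gamma_j/n_j<\infty$, we get $Q(x)=O\big((1+|x|)(\Re x)^{-2}\big)$. By conjugation and continuity, this holds on the whole half-plane.

With $x=(1-r^2)^{-1/2}$, formula \eqref{eq:general} reads
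\begin{equation}\label{eq:fx}
f(r)=x^3\Big[Q(x)-\frac12\int_1^\infty Q(xt)\,\Psi(1-t^{-2})\,\frac{dt}t\Big].
\end{equation}
Because $\Psi(1-t^{-2})=O(1+\log t)$, the right-hand side is holomorphic for $\Re x>0$. The map $r\mapsto x$ sends the doubly slit plane into this half-plane, which proves the first assertion.

Now fix $\beta>0$, and let $x=i\beta+\epsilon$ with $\epsilon\downarrow0$. Then $y=i\alpha+b\epsilon+O(\epsilon^2)$, where $\alpha=\beta+\sqrt{1+\beta^2}$ and $b=2/(1+\alpha^{-2})$. By \eqref{eq:lambert}, the $j$th term of \eqref{eq:qcomplex} has a double pole at $y=i\alpha$ if $n_j\alpha\in4\mathbb Z+1$, and is regular there otherwise. Dominated convergence, based on \eqref{eq:dominate}, gives
\[
\ell(\beta):=\lim_{\epsilon\downarrow0}\epsilon^2Q(i\beta+\epsilon)=\frac{2\alpha}{\pi b^2}\sum_{j:\;n_j\alpha\in4\mathbb Z+1}\frac{\gamma_j\,N(in_j\alpha)}{n_j}.
\]
Every term of this sum is positive. Thus $\ell(\beta)>0$ on a countable dense subset of $(0,\infty)$, and $\ell(\beta)=0$ elsewhere.

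In particular, $\epsilon^2Q(xt)\to t^{-2}\ell(t\beta)=0$ for almost every $t$. Also $\epsilon^2Q(xt)=O(1/t)$, uniformly in $t\ge1$ and $0<\epsilon\le1$. The integral in \eqref{eq:fx} is therefore $o(\epsilon^{-2})$, and $\epsilon^2f(r)\to(i\beta)^3\ell(\beta)$. Here we may take $r$ to tend to $\sqrt{1+\beta^{-2}}$ from the upper half-plane. So $f$ is unbounded, on approach from the upper half-plane, near a dense set of points of $[1,\infty)$, and hence near every point of it. The symmetries $f(-r)=f(r)$ and $f(\bar r)=\overline{f(r)}$ give the remaining cases.

Finally, a solution of a nontrivial linear differential equation with polynomial coefficients continues analytically along every path which avoids a fixed finite set. Hence $f$ is not such a solution.\qed

\end{document}
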